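\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{Energy critical waves in $3$-d domains without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Burq, Lebeau and
Planchon: on any smooth bounded domain of $\R^3$, the defocusing quintic wave
equation with Dirichlet conditions has a unique global solution for all data
of finite energy. Earlier proofs draw their Strichartz estimates from the
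microlocal analysis of Smith and Sogge. Here these estimates come from a
quartic identity, obtained by integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^3$ is a bounded domain with smooth boundary,
$\Delta_D$ is its Dirichlet Laplacian, and $\Box=\partial_t^2-\Delta$. We study
real solutions of
\begin{equation}\label{NLW}
\Box u+u^5=0\ \text{ in }\R\times\Omega,\qquad
u|_{\R\times\partial\Omega}=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1),
\end{equation}
whose energy is
\[
E=\int_\Omega\Bigl(\frac{u_t^2+|\nabla u|^2}2+\frac{u^6}6\Bigr)dx .
\]
Our purpose is to give an elementary proof of the following result.

\begin{thm}[Burq, Lebeau and Planchon \cite{BLP}]\label{th1}
Let $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$. Then \eqref{NLW} has
exactly one solution in
\[
X=C^0(\R;H^1_0(\Omega))\cap C^1(\R;L^2(\Omega))\cap
L^5_{\rm loc}(\R;L^{10}(\Omega)).
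\]
\end{thm}

\begin{rem}
The hard part is a Strichartz estimate with no loss of derivatives. In
\cite{BLP} it is deduced from the $L^5$ spectral cluster bound of Smith and
Sogge \cite{SS07}. Blair, Smith and Sogge \cite{BSS} later proved an
$L^4_tL^{12}_x$ estimate and observed that it shortens the nonlinear argument;
theirs is the simplest route we know of. Both proofs rest on the construction
in \cite{SS07}, which reflects the metric across the boundary, decomposes the
solution according to the angle of incidence, and builds a wave packet
parametrix for each piece. We use no parametrix and no dispersive estimate,
not even in $\R^3$. Apart from the eigenfunction expansion for $\Delta_D$, our
tools are the Sobolev inequality, Plancherel's theorem and the mean value
inequality for subharmonic functions.
\end{rem}

\begin{rem}
The closest relatives of our key identity \eqref{key} are the bilinear virial
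identities of Planchon and Vega \cite{PV} for the Schr\"odinger equation, which
extend the interaction Morawetz inequality of \cite{CKSTT}. From \cite{PV} (see
also \cite{Pl}) we take the idea of integrating densities over planes and
bounding the boundary term by the normal derivative. For waves in the whole
space, Wang and Zhou \cite{WZ} pair conservation laws in a related way to
reprove the null form estimates of \cite{KM,KRT}. Two steps appear to be new.
The first is to let time be complex, which turns the terms of indefinite sign
into an exact second derivative. The second is to pass from the resulting null
form estimate to $L^4_tL^{12}_x$ by averaging over timelike lines.
\end{rem}

\begin{rem}
The nonlinear part uses the dilation identity, as in Struwe \cite{St},
Grillakis \cite{Gr}, Shatah and Struwe \cite{ShSt}, and Smith and Sogge
\cite{SS95}. Controlling its boundary term by the normal derivative is the idea
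of \cite{BLP}. We conclude from the uniform integrability of $u^6$, in the
spirit of Lions \cite{Li} and G\'erard \cite{Ge}. As a result, Strichartz
estimates need not be localized to cones, and the dual estimates and the
extension lemma of \cite{BLP} are not required.
\end{rem}

\begin{rem}
The statement of Theorem~\ref{th2} below is contained in \cite{BSS}; only its
proof is new. That paper also treats variable metrics, Neumann conditions and
more exponents, whereas our argument relies on the flat metric and the
Dirichlet condition.
\end{rem}

We write $L=\sqrt{-\Delta_D}$, $\|\cdot\|_q$ for the norm of $L^q$ in $x$, and
$\nu$ for the outer unit normal. Functions on $\Omega$ are extended by zero to
$\R^3$. The complex span of the eigenfunctions of $L$ with eigenvalue at most
$\lambda$ is denoted by $\V_\lambda$. It has finite dimension, and its elements
are smooth on $\overline\Omega$ and vanish on $\partial\Omega$.

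\section{Local existence}

This section is devoted to the following linear estimate.

\begin{thm}\label{th2}
Let $6<q<12$ and $\frac1p+\frac3q=\frac12$. Let $I$ be an interval of length at
most $1$ and $t_0\in I$. If $\Box u=F$ on $I\times\Omega$, with Dirichlet
conditions and data in $H^1_0\times L^2$ at time $t_0$, then
\begin{equation}\label{str}
\|u\|_{L^p(I;L^q)}+\sup_I\|\nabla_{t,x}u\|_2
\le C\bigl(\|\nabla_{t,x}u(t_0)\|_2+\|F\|_{L^1(I;L^2)}\bigr),
\end{equation}
where $C$ depends only on $\Omega$ and $q$.
\end{thm}

\subsection{The normal derivative}
Let $u\in C^2(I\times\overline\Omega)$ be complex valued and vanish on
$\partial\Omega$. Put $F=\Box u$ and
\[
e=\tfrac12(|u_t|^2+|\nabla u|^2),\qquad
\ell=\tfrac12(|u_t|^2-|\nabla u|^2),\qquad
m=\re(\bar u_t\nabla u).
\]
Summing over repeated indices, we have
\begin{equation}\label{mom}
\partial_tm_j=\partial_k\re(\partial_k\bar u\,\partial_ju)+\partial_j\ell
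+\re(\bar F\partial_ju).
\end{equation}
On $\partial\Omega$ we have $\nabla u=(\partial_\nu u)\nu$ and
$\ell=-\frac12|\partial_\nu u|^2$. Hence, at each time and for every real $C^1$
vector field $Z$ on $\overline\Omega$,
\begin{multline}\label{rel}
\int_\Omega Z\cdot\partial_tm\,dx
=\frac12\int_{\partial\Omega}(Z\cdot\nu)|\partial_\nu u|^2d\sigma\\
-\int_\Omega\Bigl(\partial_kZ_j\re(\partial_k\bar u\,\partial_ju)+\ell\dv Z
-\re(\bar F\,Z\cdot\nabla u)\Bigr)dx .
\end{multline}
Choosing $Z=Z(x)$ equal to $\nu$ on $\partial\Omega$ and integrating in time
gives the classical bound (see \cite{Re,LLT})
\begin{equation}\label{trace}
\int_I\int_{\partial\Omega}|\partial_\nu u|^2d\sigma\,dt
\le C(1+|I|)\sup_I\|\nabla_{t,x}u\|_2^2+C\|F\|_{L^1(I;L^2)}^2 .
\end{equation}

\subsection{A quartic identity}
For $f\in\V_\lambda$, the wave $u=e^{itL}f$ satisfies
\begin{equation}\label{box}
\Box|u|^2=4\ell\qquad\text{in }\R\times\R^3 .
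\end{equation}
No boundary term appears, because $|u|^2$ and its gradient vanish on
$\partial\Omega$. The next proposition therefore bounds $\Delta^{-1}\Box|u|^2$
in $L^2_{t,x}$. A hat denotes the Fourier transform in $x\in\R^3$.

\begin{prop}\label{null}
Let $I$ be a bounded interval, $f\in\V_\lambda$ and $u=e^{itL}f$. Then
\[
\int_I\int_{\R^3}\frac{|\hat\ell(t,\eta)|^2}{|\eta|^4}\,d\eta\,dt
\le C(1+|I|)\,\|L^{1/2}f\|_2^4,
\]
where $C$ depends only on $\Omega$.
\end{prop}

\begin{proof}
Extend $u$ to complex times by setting
$u(t,\kappa,x)=e^{(it-\kappa)L}f(x)$. Then
\[
u_\kappa=iu_t,\qquad u_{tt}=\Delta u=-u_{\kappa\kappa},\qquad
\|u_t\|_2^2=\|\nabla u\|_2^2=H(\kappa):=\|Le^{-\kappa L}f\|_2^2 .
\]
Let $n=\re(\bar u_\kappa\nabla u)$. Since $|u_\kappa|=|u_t|$, direct
differentiation gives
\begin{equation}\label{laws}
\partial_te=\dv m,\qquad \partial_\kappa\ell=-\dv n,\qquad
\partial_tm+\partial_\kappa n=\nabla|u_t|^2 .
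\end{equation}
These identities hold in all of $\R^3$, as $m$, $n$ and $|u_t|^2$ vanish on
$\partial\Omega$.

Fix a unit vector $\omega$, and let $Rg(s)$ be the integral of $g$ over the
plane $\{x\cdot\omega=s\}$. Define
\begin{gather*}
A=R|u_t|^2,\qquad B=R|\omega\cdot\nabla u|^2,\qquad
P=R(\omega\cdot m),\qquad Q=R(\omega\cdot n),\\
\mathcal E(s)=\int_{x\cdot\omega<s}e\,dx,\qquad
\Lambda(s)=\int_{x\cdot\omega<s}\ell\,dx,\qquad
\mathcal A=\mathcal E+\Lambda .
\end{gather*}
Each of these is a finite sum of exponentials in $(t,\kappa)$ whose
coefficients are bounded functions of $s$. All but $B$ are Lipschitz in $s$.
The functions $A,B,P,Q$ have compact support in $s$, and so does $\Lambda$,
because $\int\ell\,dx=0$. From \eqref{laws} and $e+\ell=|u_t|^2$ we get
\begin{equation}\label{laws1}
\mathcal E_t=P,\qquad \Lambda_\kappa=-Q,\qquad P_t+Q_\kappa=A_s,\qquad
\mathcal A_s=A .
\end{equation}
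Moreover $P+iQ=R(\bar u_t\,\omega\cdot\nabla u)$, so the Cauchy--Schwarz
inequality on each plane gives
\begin{equation}\label{CS}
P^2+Q^2\le AB .
\end{equation}

We now compute three integrals in $s$. By \eqref{laws1},
\begin{align*}
\frac12\partial_\kappa^2\int\Lambda^2
&=\int(Q^2-\Lambda Q_\kappa)=\int(Q^2+\Lambda P_t+A\Lambda_s),\\
\partial_t\int\mathcal EP&=\int(P^2+\mathcal EP_t).
\intertext{By \eqref{rel} with $F=0$ and $Z=\mathcal A(x\cdot\omega)\,\omega$,
and since $R\ell=\Lambda_s$,}
\int\mathcal AP_t
&=\frac12\int_{\partial\Omega}\mathcal A(x\cdot\omega)(\omega\cdot\nu)
|\partial_\nu u|^2d\sigma-\int A(B+\Lambda_s).
\end{align*}
Add the first two lines and substitute the third. The terms $A\Lambda_s$
cancel, and we are left with
\begin{multline}\label{key}
\frac12\partial_\kappa^2\int\Lambda^2ds+\partial_t\int\mathcal EP\,ds
+\int(AB-P^2-Q^2)\,ds\\
=\frac12\int_{\partial\Omega}\mathcal A(x\cdot\omega)(\omega\cdot\nu)
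|\partial_\nu u|^2d\sigma .
\end{multline}

Integrate \eqref{key} over $t\in I$. The third term is nonnegative by
\eqref{CS}. The quantities $|\mathcal E|$, $|\mathcal A|$ and $\int|P|\,ds$ are
at most $H(\kappa)$. Using \eqref{trace}, we find that
$N(\kappa)=\int_I\int\Lambda^2ds\,dt$ satisfies
\[
N''(\kappa)\le C(1+|I|)H(\kappa)^2 .
\]
Both $N$ and $N'$ decay exponentially as $\kappa\to+\infty$. The eigenfunction
expansion shows that $\kappa H(\kappa)\le\|L^{1/2}f\|_2^2$ and
$\int_0^\infty H\,d\kappa=\frac12\|L^{1/2}f\|_2^2$. Therefore
\[
N(0)=\int_0^\infty\kappa N''(\kappa)\,d\kappa\le C(1+|I|)\|L^{1/2}f\|_2^4,
\]
uniformly in $\omega$. Finally, the Fourier transform of $\Lambda$ in $s$ is
$\hat\ell(t,r\omega)/(ir)$. So
$2\pi\int\Lambda^2ds=\int_\R r^{-2}|\hat\ell(t,r\omega)|^2dr$, and integration
over $\omega\in\mathbb S^2$ completes the proof.
\end{proof}

\subsection{Strichartz estimates}
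Proposition~\ref{null} says nothing about the frequencies of $|u|^2$ on the
light cone. We shall majorize $|u|^2$ by means of an average whose multiplier
vanishes there. Fix a nonnegative $\chi\in C_0^\infty(\R)$ equal to $1$ on
$[-1,2]$. For $f\in\V_\lambda$, set $\rho=|e^{itL}f|^2$ and
\begin{equation}\label{W}
\begin{aligned}
W_f(t,x)&=\int_\R\int_{|v|<1}(\chi\rho)(t+r,x+rv)\,dv\,dr\\
&=\int_\R\frac1{|r|^3}\int_{|y|<|r|}(\chi\rho)(t+r,x+y)\,dy\,dr,
\end{aligned}
\end{equation}
where $\chi$ is a function of time.

\begin{lem}\label{lines}
If $\lambda\ge1$ and $f\in\V_\lambda$, then
$\|W_f\|_{L^2(\R;L^6(\R^3))}\le C\lambda\|f\|_2^2$.
\end{lem}

\begin{proof}
At each time $W_f$ is bounded and has compact support. By Sobolev's inequality
it suffices to estimate $\nabla W_f$ in $L^2(\R\times\R^3)$. For $\eta\ne0$,
the function $\widehat{W_f}(\cdot,\eta)$ is the convolution in time of
$\chi\hat\rho(\cdot,\eta)$ with the even, integrable function
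\[
r\longmapsto\int_{|v|<1}e^{irv\cdot\eta}dv
=\pi\int_{-1}^1(1-a^2)e^{ira|\eta|}da .
\]
If $\F$ denotes the Fourier transform in $(t,x)$, this means that
\[
|\eta|\,\F W_f(\tau,\eta)
=2\pi^2\Bigl(1-\frac{\tau^2}{|\eta|^2}\Bigr)_+\F(\chi\rho)(\tau,\eta).
\]
For $|\eta|\le1$ we bound the factor in parentheses by $1$. For $|\eta|>1$, the
right side vanishes unless $|\tau|<|\eta|$, and then it equals
$2\pi^2|\eta|^{-2}\F(\Box(\chi\rho))$. By \eqref{box},
$\Box(\chi\rho)=4\chi\ell+2\partial_t(\chi'\rho)-\chi''\rho$. In all cases,
\[
|\eta|\,|\F W_f|\le C\,\frac{|\F(\chi\ell)|}{|\eta|^2}
+C\sum_{j=0}^2\frac{|\F(\chi^{(j)}\rho)|}{1+|\eta|} .
\]
By Proposition~\ref{null}, the first term has $L^2$ norm at most
$C\lambda\|f\|_2^2$. So do the others, since at each time, with $u=e^{itL}f$,
\[
\|\rho\|_{H^{-1}(\R^3)}\le C\|\rho\|_{6/5}\le C\|u\|_2\|u\|_3
\le C\|u\|_2\|\nabla u\|_2\le C\lambda\|f\|_2^2. \qedhere
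\]
\end{proof}

\begin{prop}\label{block}
If $\lambda\ge1$ and $f\in\V_\lambda$, then
\[
\|f\|_\infty\le C\lambda^{3/2}\|f\|_2,\qquad
\|e^{itL}f\|_{L^4((0,1);L^{12})}\le C\lambda\|f\|_2 .
\]
\end{prop}

\begin{proof}
The function $u=e^{(it-\kappa)L}f$ is annihilated by the elliptic operator
$\mathcal L=\partial_t^2+2\partial_\kappa^2+\Delta$. Hence
$\mathcal L|u|^2\ge0$ in $\R^2\times\Omega$. The same holds in all of $\R^5$,
since $|u|^2$ and its gradient vanish on $\partial\Omega$. Let $h=1/\lambda$.
After rescaling $\kappa$, the mean value inequality gives
\begin{equation}\label{mean}
|u(t,0,x)|^2\le\frac C{h^5}\int_{|\kappa|<2h}\int_{|r|<h}\int_{|y|<h}
|u(t+r,\kappa,x+y)|^2\,dy\,dr\,d\kappa .
\end{equation}
For $|\kappa|<2h$, the function $f^\kappa=e^{-\kappa L}f$ lies in $\V_\lambda$
and $\|f^\kappa\|_2\le C\|f\|_2$. The first estimate follows at once.

Now let $0<t<1$. In the second formula \eqref{W} for $W_{f^\kappa}(t-2h,x)$,
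keep only the region $h<r<3h$, $|y|<h$, on which $\chi=1$. This shows that the
two inner integrals in \eqref{mean} amount to at most
$(3h)^3W_{f^\kappa}(t-2h,x)$. Thus
\[
|e^{itL}f(x)|^2\le C\lambda^2\int_{|\kappa|<2h}W_{f^\kappa}(t-2h,x)\,d\kappa .
\]
By Minkowski's inequality and Lemma~\ref{lines}, the norm of the right side in
$L^2_tL^6_x$ is at most $C\lambda^2\|f\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The bound on $\nabla_{t,x}u$ is the energy inequality. By Duhamel's formula,
Minkowski's inequality and complex conjugation, the rest reduces to
\[
\|e^{itL}f\|_{L^p((0,1);L^q)}\le C\|\nabla f\|_2,
\]
and we may assume that $f$ is a finite sum of eigenfunctions. Write
$f=\sum f_\lambda$ over $\lambda=1,2,4,\dots$, where $f_1\in\V_1$ and
$f_\lambda\in\V_\lambda\ominus\V_{\lambda/2}$ for $\lambda\ge2$. Since
$\sum\lambda^2\|f_\lambda\|_2^2\le C\|\nabla f\|_2^2$, we may normalize this
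sum to be $1$. Put $u_\lambda=e^{itL}f_\lambda$ and
$b(t)=\sup_\lambda\|u_\lambda(t)\|_{12}$. By Proposition~\ref{block},
\[
\int_0^1b(t)^4dt\le C\sum_\lambda\lambda^4\|f_\lambda\|_2^4\le C .
\]
Interpolate $\|u_\lambda(t)\|_2\le\lambda^{-1}$, first with
$\|u_\lambda(t)\|_\infty\le C\lambda^{1/2}$ and then with
$\|u_\lambda(t)\|_{12}\le b(t)$. This gives
\[
\|u_\lambda(t)\|_q\le C\min\bigl(\lambda^{1/p},\,
b(t)^\theta\lambda^{\theta-1}\bigr),\qquad
\theta=\tfrac65-\tfrac{12}{5q}<1 .
\]
The two bounds agree at $\lambda=b(t)^4$, because $5\theta-4=4/p$. Summing the
two geometric series, we obtain $\|e^{itL}f\|_q\le Cb(t)^{4/p}$, whose $p$-th
power has bounded integral on $(0,1)$.
\end{proof}

\begin{cor}\label{local}
For data in $H^1_0\times L^2$, problem \eqref{NLW} has a unique maximal
solution, defined on an interval $(T_-,T_+)\ni0$, in
$C^0_tH^1_0\cap C^1_tL^2\cap L^5_{\rm loc}L^{10}$. If $T_+<\infty$, then
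$u\notin L^5((0,T_+);L^{10})$.
\end{cor}

\begin{proof}
Use \eqref{str} with $(p,q)=(5,10)$, together with
\[
\|u^5-v^5\|_{L^1L^2}\le
C\bigl(\|u\|_{L^5L^{10}}^4+\|v\|_{L^5L^{10}}^4\bigr)\|u-v\|_{L^5L^{10}} .
\]
On a short interval the linear solution is small in $L^5L^{10}$, so the Duhamel
map is a contraction on a small ball of that space. Its fixed point is
continuous in the energy space, since $u^5\in L^1L^2$. Any two solutions are
small in $L^5L^{10}$ on short intervals, so the same inequalities give
uniqueness. If $T_+<\infty$ and $u^5\in L^1((0,T_+);L^2)$, Duhamel's formula
shows that $(u,u_t)$ has a limit in $H^1_0\times L^2$ at $T_+$, from which the
solution can be continued.
\end{proof}

\section{Global existence}

By time reversal it remains to exclude $T_+<\infty$. Suppose that this occurs,
and replace $u(t)$ by $u(T_+-t)$. We then have a solution on an interval
$(0,t_0]$, with $t_0\le1$, such that
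\begin{equation}\label{blow}
u\notin L^5((0,t_1);L^{10})\qquad\text{for every }t_1\in(0,t_0].
\end{equation}
We shall show that $u^6$ does not concentrate as $t\to0$. It follows that $u$
is the sum of a bounded function and a function that is small in
$L^\infty_tL^6_x$, and Theorem~\ref{th2} then contradicts \eqref{blow}.

\subsection{The $L^6$ estimate}

\subsubsection{Conservation laws}
Put $\tilde e=e+\frac16u^6$, $\tilde\ell=\ell-\frac16u^6$ and
$Su=x\cdot\nabla u+u$. For a smooth real solution, the equation and \eqref{mom}
give
\begin{align}
\partial_t\tilde e&=\dv(u_t\nabla u),\label{en}\\
\partial_t(t\tilde e+u_tSu)
&=\dv\bigl((tu_t+Su)\nabla u+x\tilde\ell\bigr)-\tfrac13u^6 .\label{dil}
\end{align}
On $\partial\Omega$, the normal components of the two fluxes are $0$ and
$\frac12(x\cdot\nu)|\partial_\nu u|^2$.

These identities, integrated against a smooth function on
$J\times\overline\Omega$, remain valid for our solution on every compact
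interval $J\subset(0,t_0]$. Indeed, let $u_N$ be the orthogonal projection of
$u$ on $\V_N$. Then $u_N\in C^2(J\times\overline\Omega)$, $u_N\to u$ in
$C^0(J;H^1_0)\cap C^1(J;L^2)$, and $\Box u_N\to-u^5$ in $L^1(J;L^2)$. By
Theorem~\ref{th2}, $u_N\to u$ in $L^5(J;L^{10})$, so that
\[
G_N=\Box u_N+u_N^5\longrightarrow0\qquad\text{in }L^1(J;L^2).
\]
The identities for $u_N$ contain the extra terms $G_N\partial_tu_N$ and
$G_N(t\partial_tu_N+Su_N)$, which tend to $0$ in $L^1$. By \eqref{trace}
applied to differences, $\partial_\nu u_N$ converges in
$L^2(J\times\partial\Omega)$, and we call the limit $\partial_\nu u$. We can
therefore pass to the limit. In particular, $E$ is conserved.

Next apply \eqref{rel} to $u_N$, with $Z=\nu$ on $\partial\Omega$ and
$F=G_N-u_N^5$. Since $-\int u_N^5Z\cdot\nabla u_N=\frac16\int u_N^6\dv Z$, we
obtain in the limit a bound that does not depend on $J$. Hence
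\begin{equation}\label{tracenl}
\int_0^{t_0}\int_{\partial\Omega}|\partial_\nu u|^2d\sigma\,dt\le CE .
\end{equation}

\subsubsection{The energy outside a cone}
Fix $x_0\in\overline\Omega$ and translate it to the origin.

\begin{lem}\label{ext}
For every $\eps>0$ there is $r\in(0,t_0]$ such that
\[
\int_{t<|x|<t+r}\tilde e(t,x)\,dx\le\eps\qquad\text{for }0<t<r .
\]
\end{lem}

\begin{proof}
For $a>0$ let $\Theta(t,a)=\int_{|x|>t+a}\tilde e(t,x)\,dx$. This is
nonincreasing in $a$. It is also nonincreasing in $t$: test \eqref{en} against
smooth nondecreasing functions of $|x|-t$ that approximate the indicator
function of $(a,\infty)$, and use $|u_t\nabla u|\le\tilde e$. Let
$\Theta_*\le E$ be the supremum of $\Theta$. By monotonicity,
$\Theta(r,r)\ge\Theta_*-\eps$ for some $r\in(0,t_0]$. For $t<r$, the integral
in the statement is then at most
$\Theta_*-\Theta(t,r)\le\Theta_*-\Theta(r,r)\le\eps$.
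\end{proof}

\subsubsection{Non concentration}

\begin{prop}\label{noconc}
For every $x_0\in\overline\Omega$ and $\eps>0$ there is $r\in(0,t_0]$ such that
\[
\int_{|x-x_0|<r}u^6(t,x)\,dx\le\eps\qquad\text{for }0<t<r .
\]
\end{prop}

\begin{proof}
Take $x_0=0$. By Lemma~\ref{ext}, it suffices to prove that
$\int_{|x|<t}u^6\,dx\to0$ as $t\to0$. The same lemma and H\"older's inequality
show that
\[
\delta(t):=\int_{t<|x|<2t}\Bigl(\tilde e+\frac{u^2}{t^2}\Bigr)dx
\longrightarrow0\qquad(t\to0).
\]
Choose $\phi\in C_0^\infty(\{|x|<2\})$ with $0\le\phi\le1$ and $\phi=1$ on the
unit ball. Set $\psi(t,x)=\phi(x/t)$ and
\[
Y(t)=\int\psi\,(t\tilde e+u_tSu)\,dx .
\]
Since $\|u\|_{L^2(|x|<2t)}\le Ct\|u\|_6$, we have $Y(t)=O(t)$, so $Y(0^+)=0$.

Test \eqref{dil} against $\psi$. The first derivatives of $\psi$ are $O(1/t)$
and are supported in $\{t\le|x|\le2t\}$. There the density and the flux in
\eqref{dil} are $O(t\tilde e+u^2/t)$. On the support of $\psi$ we have
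$|x\cdot\nu|\le2t$. Dropping the term $-\frac13u^6$ and using \eqref{tracenl},
we obtain
\begin{equation}\label{upper}
Y(t)\le C\int_0^t\delta(t')\,dt'
+t\int_0^t\int_{\partial\Omega}|\partial_\nu u|^2d\sigma\,dt'=o(t).
\end{equation}

For a lower bound, use $u_tSu\ge-\frac t2u_t^2-\frac1{2t}(Su)^2$. An
integration by parts gives
\[
\int\psi(Su)^2=\int\psi\,(x\cdot\nabla u)^2-\int(2\psi+x\cdot\nabla\psi)u^2
\le t^2\int\psi|\nabla u|^2+Ct^2\delta(t).
\]
Hence $Y(t)\ge\frac t6\int_{|x|<t}u^6\,dx-Ct\delta(t)$. Comparison with
\eqref{upper} finishes the proof.
\end{proof}

\subsection{Global existence}
Let $\eps>0$, to be fixed below, and cover $\overline\Omega$ by finitely many
of the balls given by Proposition~\ref{noconc}. If $d>0$ is small, the part of
$\overline\Omega$ in any cube $K$ of side $d$ lies in one of these balls. So
there is $t_1\in(0,t_0]$ such that
\[
\int_Ku^6(t,x)\,dx\le\eps\qquad\text{for all such }K\text{ and }0<t\le t_1 .
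\]
Let $M=d^{-1/2}$, and decrease $t_1$ so that $t_1M^5\le1$. The function
$w=(|u|-M)_+$ satisfies $|\nabla w|\le|\nabla u|$ and $d^{-2}w^2\le u^6$. Tile
$\R^3$ by cubes of side $d$ and apply Sobolev's inequality on each of them. For
$0<t\le t_1$ this gives
\[
\|w\|_6^6\le\eps^{2/3}\sum_K\|w\|_{L^6(K)}^2
\le C\eps^{2/3}\int\bigl(|\nabla w|^2+d^{-2}w^2\bigr)dx\le C\eps^{2/3}E .
\]
Now $|u|\le w+M$, $w\le|u|$, and
$\|w\|_{10}^5\le\|w\|_6^{3/5}\|w\|_{11}^{22/5}$ by H\"older's inequality. Hence
\begin{equation}\label{split}
\|u(t)\|_{10}^5\le CE^{1/10}\eps^{1/15}\|u(t)\|_{11}^{22/5}+CM^5,
\qquad0<t\le t_1 .
\end{equation}

Apply Theorem~\ref{th2} with $(p,q)=(\frac{22}5,11)$ on $[t,t_1]$. It shows
that $y(t)=\|u\|_{L^{22/5}((t,t_1);L^{11})}$ is finite, and hence continuous,
on $(0,t_1]$. By \eqref{split} it also gives
\[
y(t)\le C_0\bigl(1+\eps^{1/15}y(t)^{22/5}\bigr),
\]
where $C_0$ depends only on $\Omega$ and $E$. Fix $\eps$ so that
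$\eps^{1/15}(2C_0)^{22/5}<1$. Then $y$ never takes the value $2C_0$. Since
$y(t_1)=0$, we have $y<2C_0$ on $(0,t_1]$. By \eqref{split},
$u\in L^5((0,t_1);L^{10})$, which contradicts \eqref{blow}.

The maximal solution of Corollary~\ref{local} is therefore global and belongs
to $X$, and it is unique by the same corollary. This proves
Theorem~\ref{th1}. \qed

\begin{thebibliography}{99}

\bibitem{BSS} M.~D. Blair, H.~F. Smith and C.~D. Sogge.
Strichartz estimates for the wave equation on manifolds with boundary.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1817--1829.

\bibitem{BLP} N. Burq, G. Lebeau and F. Planchon.
Global existence for energy critical waves in 3-D domains.
\emph{J. Amer. Math. Soc.} 21 (2008), 831--845.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao.
Global existence and scattering for rough solutions of a nonlinear
Schr\"odinger equation on $\R^3$.
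\emph{Comm. Pure Appl. Math.} 57 (2004), 987--1014.

\bibitem{Ge} P. G\'erard.
Oscillations and concentration effects in semilinear dispersive wave equations.
\emph{J. Funct. Anal.} 141 (1996), 60--98.

\bibitem{Gr} M.~G. Grillakis.
Regularity and asymptotic behaviour of the wave equation with a critical
nonlinearity. \emph{Ann. of Math. (2)} 132 (1990), 485--509.

\bibitem{KM} S. Klainerman and M. Machedon.
Space-time estimates for null forms and the local existence theorem.
\emph{Comm. Pure Appl. Math.} 46 (1993), 1221--1268.

\bibitem{KRT} S. Klainerman, I. Rodnianski and T. Tao.
A physical space approach to wave equation bilinear estimates.
\emph{J. Anal. Math.} 87 (2002), 299--336.

\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani.
Nonhomogeneous boundary value problems for second order hyperbolic operators.
\emph{J. Math. Pures Appl.} 65 (1986), 149--192.

\bibitem{Li} P.-L. Lions.
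The concentration-compactness principle in the calculus of variations. The
limit case, I. \emph{Rev. Mat. Iberoamericana} 1 (1985), no.~1, 145--201.

\bibitem{Pl} F. Planchon.
On the cubic NLS on 3D compact domains. arXiv:1210.4362.

\bibitem{PV} F. Planchon and L. Vega.
Bilinear virial identities and applications.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 42 (2009), 261--290.

\bibitem{Re} F. Rellich.
Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral.
\emph{Math. Z.} 46 (1940), 635--636.

\bibitem{ShSt} J. Shatah and M. Struwe.
Well-posedness in the energy space for semilinear wave equations with critical
growth. \emph{Internat. Math. Res. Notices} (1994), no.~7, 303--309.

\bibitem{SS95} H.~F. Smith and C.~D. Sogge.
On the critical semilinear wave equation outside convex obstacles.
\emph{J. Amer. Math. Soc.} 8 (1995), 879--916.

\bibitem{SS07} H.~F. Smith and C.~D. Sogge.
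On the $L^p$ norm of spectral clusters for compact manifolds with boundary.
\emph{Acta Math.} 198 (2007), 107--153.

\bibitem{St} M. Struwe.
Globally regular solutions to the $u^5$ Klein--Gordon equation.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 15 (1988), 495--513.

\bibitem{WZ} S. Wang and Y. Zhou.
Physical space approach to wave equation bilinear estimates revisit.
arXiv:2303.13081.

\end{thebibliography}
\end{document}
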